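# The exact number of limit cycles in singularly perturbed boundary-equilibrium bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelbart, Kristiansen and Wechselberger found the local bifurcations in the twelve smoothed planar boundary-equilibrium bifurcations. For generic parameters in all twelve cases, we determine the maximal number of closed orbits in a fixed neighbourhood, uniformly in the smoothing parameter. It is 0, 1 or 2, and for a boundary saddle it depends on the regularization. We also connect the boundary-node explosion to the Hopf point and find its exact growth rate. The main tool is a new two-cycle criterion for Liénard equations.

## 1. Results

### Setting

By [1, Theorem 2.8], a singularly perturbed boundary-equilibrium bifurcation has, up to time reversal, the normal form

$$(\dot x,\dot y)=\phi(y/\epsilon)X^++\bigl(1-\phi(y/\epsilon)\bigr)X^-,\tag{1}$$

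$$X^+=(\mu+\tau x-\delta y,\ x)+O(|(x,y,\mu)|^2),\qquad X^-=(\tau-\gamma,\ 1).$$

All functions are smooth, $\phi'>0$ and $\phi(-\infty)=0$. For $s>0$ we have $\phi(s)=1-s^{-k}\phi_+(1/s)$, with $k\in\mathbb N$ and $\beta=\phi_+(0)>0$. We assume throughout the nondegeneracy condition $\tau\delta\gamma\neq0$. Put

$$\sigma=\delta-\gamma\tau,\qquad \ell=(k+2)\delta-\gamma\tau,\qquad \eta=\epsilon^{k/(k+1)},\qquad q(y)=\beta y^{-k}.$$

Divide (1) by $\phi$, scale $x$ and $y$ by $\eta$, and write $\mu=m\eta$. On $y>0$ the result is smooth in $\epsilon^{1/(k+1)}$. At $\epsilon=0$ it is

$$\dot x=m+\tau x-\delta y+(\tau-\gamma)q(y),\qquad \dot y=x+q(y).\tag{2}$$

Up to a time change, this is the desingularized system of [1]. For $\tau>0$ put

$$y_*=(k\beta/\tau)^{1/(k+1)},\qquad m_H=\delta y_*+\gamma q(y_*).$$

### Previous results

Theorem 3.4 of [1] locates the saddle-node, Hopf ($m=m_H$) and Bogdanov–Takens bifurcations, and the homoclinic curve near the last of these. It does not bound the number of cycles away from these bifurcations. For the boundary focus, [2] constructs relaxation cycles and connects them to cycles of (2).

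Theorem 3.10 of [1] concerns the case BN₃, where $\tau,\delta>0>\gamma$ and $\lambda^2-\tau\lambda+\delta$ has roots $0<\lambda_-<\lambda_+$. Let $\Gamma(s)$ be the loop formed at $\mu=0$ by $[-s,0]\times\{0\}$ and the backward $X^+$-orbit of $(-s,0)$. For small $s>0$ the theorem gives stable cycles $\Gamma(s,\epsilon)\to\Gamma(s)$, at values $\mu=O(\eta)$, with

$$\partial_s\mu=O(\eta^{\nu\lambda_+/\lambda_-})\quad\text{for every }\nu<1.$$

The authors state that they could not connect these cycles to the Hopf point, for lack of global information about the cycles of (2).

I know of no later work that supplies this information. A uniform bound is not automatic: elsewhere, regularizing piecewise polynomial or even piecewise linear systems can create arbitrarily many cycles [3, 4].

### New results

The *cyclicity* of (1) is the least $N$ with the following property. There are a neighbourhood $U$ of the origin and $\epsilon_0>0$ such that (1) has at most $N$ closed orbits in $U$ whenever $0<\epsilon<\epsilon_0$ and $|\mu|<\epsilon_0$.

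**Theorem 1.** *If $\sigma\ell\ne0$, the cyclicity of (1) is exactly as follows, whatever the higher-order terms of $X^+$.*

| Parameters | Cyclicity | Closed orbits in $U$ |
|---|---|---|
| $\tau<0$ or $\sigma<0$ | 0 | |
| $\tau,\sigma>0$ and $\delta>0$ | 1 | hyperbolic, attracting |
| $\tau,\sigma>0$ and $\delta,\ell<0$ | 1 | hyperbolic, repelling |
| $\tau,\sigma>0$ and $\delta<0<\ell$ | 2 | |

**Theorem 2.** *Let $k>0$ be real. System (2) has no closed orbit in $y>0$ unless $\tau,\sigma>0$. In that case the Hopf bifurcation at $m_H$ is supercritical if $\ell>0$ and subcritical if $\ell<0$, and the following hold.*

*(a) If $\delta>0$, there is no closed orbit for $m\le m_H$ and at most one for $m>m_H$. It is hyperbolic and attracting.*

*(b) If $\delta<0$ and $m\le m_H$, there is at most one. It is hyperbolic and repelling.*

*(c) Let $\delta<0$ and $m>m_H$. If $\ell\le0$ there is none. If $\ell>0$ there are at most two, counted with multiplicity, and for some $m$ there are two hyperbolic ones.*

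The *height* of a closed orbit is $h=\max y$.

**Theorem 3.** *Let $\tau,\delta>0>\gamma$. There are $U$ and $\mu_0,h_0>0$ such that the following holds for all small $\epsilon$.*

*(a) The closed orbits of (1) in $U$ with $|\mu|<\mu_0$ and $h<h_0$ form one smooth family. It starts at the Hopf point, reaches height $h_0$, and satisfies $d\mu/dh>0$.*

*(b) In case BN₃ this family contains the cycles $\Gamma(s,\epsilon)$ for small $s>0$. Along them, locally uniformly in $s$, there is the two-sided estimate*

$$d\mu/dh\asymp\eta^{\lambda_+/\lambda_-}.$$

These results also correct two statements of [1]: that the Hopf bifurcation is always supercritical, and that the qualitative picture does not depend on $k$. The Lyapunov coefficient computed in [1] contains the factor $\ell$, but its sign is evaluated there only for $\delta>0$. For example, take $(\tau,\delta,\gamma)=(1,-1,-7/2)$. The cyclicity is 2 for $\phi=\frac12+\frac1\pi\arctan s$ and 1 for $\phi=\frac12(1+s/\sqrt{1+s^2})$.

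### Method

System (2) is equivalent to a Liénard equation $\ddot y+f\dot y+g=0$. The proof of the quintic Liénard bound in [5] fits a two-parameter model to each half-orbit and transports the fit along the orbit. With the same quadratic models, Cao, Chen and Tang [6] prove a two-cycle bound when the two branches of $f/g$ have opposite convexity as functions of $\int g$.

That test fails for (2) when $k=1$ and the enclosed equilibrium is unstable. Its expression $g^2f''-3gg'f'+(3g'^2-gg'')f$ is positive near $y=0$ and negative at the equilibrium.

We borrow the fit-and-transport strategy, but use linear oscillators as models. This gives a different criterion, Theorem 4, in which $f$ and $g$ exchange roles. No theorem of [5] or [6] is used.

## 2. Comparison of arches

A *force* is a function $\psi\in C^\infty(0,\infty)$ that is integrable near $0$. An *arch* is a solution of

$$\ddot z=\dot z-\psi(z)$$

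that leaves $z=0$ with speed $a>0$, rises to a top $H$ with $\psi(H)>0$, and returns to $0$ with speed $b$ after time $T$. The part of an arch above level $z$ has its own data $a(z),b(z),T(z)$, which satisfy

$$(a^2/2)'=a-\psi,\qquad (b^2/2)'=-b-\psi,\qquad T'=-\frac1a-\frac1b,\qquad I:=\frac{b^2-a^2}2=\int_z^H(a+b).\tag{3}$$

In particular $b>a$, and a solution that reaches such a top does return. The functions $a^2/2+\int_0^z\psi$ and $b^2/2+\int_0^z\psi$ solve equations that are continuous at $z=0$ and smooth in the unknown. So arches depend smoothly on their data down to $z=0$.

At fixed $z$ let $\alpha_a=\partial_H(a^2/2)$ and $\alpha_b=\partial_H(b^2/2)$. Both tend to $\psi(H)$ at the top, and (3) gives

$$\alpha_a'=\frac{\alpha_a}a,\qquad \alpha_b'=-\frac{\alpha_b}b,\qquad \alpha_b=e^T\alpha_a,\qquad(\partial_HT)'=\frac{\alpha_a}{a^3}+\frac{\alpha_b}{b^3}.\tag{4}$$

### 2.1 Forces that cross at most once

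The first two lemmas are versions of classical arguments of Filippov and Coppel (see [7]).

**Lemma 1.** *Let arches of $\psi_1,\psi_2$ have the same $a$. If $\psi_1\ge\psi_2$ and $\psi_1\not\equiv\psi_2$ below the lower top, then $H_1<H_2$ and $b_1<b_2$.*

*Proof.* The function $w=a_2(z)^2-a_1(z)^2$ satisfies $w(0)=0$ and

$$w'=\frac{2w}{a_1+a_2}+2(\psi_1-\psi_2).$$

It is therefore nondecreasing and eventually positive, so $H_1<H_2$. Next, $-I_i'=a_i+\sqrt{a_i^2+2I_i}$ and $I_2(H_1)>0=I_1(H_1)$. Integrating downwards gives $I_2(0)>I_1(0)$. ∎

**Lemma 2.** *Let arches of $\psi_1,\psi_2$ have the same $a$ and $b$. Suppose that $\psi_1>\psi_2$ for $z<z_0$, that $\psi_1<\psi_2$ for $z>z_0$, and that $\psi_1/z$ decreases on $(0,H_1]$. Then $T_1>T_2$.*

*Proof.* By Lemma 1, both tops exceed $z_0$. Each of $a_2^2-a_1^2$ and $b_2^2-b_1^2$ solves an equation $w'=cw+2(\psi_1-\psi_2)$, with $c(z)$ integrable and $w(0)=0$. Thus $we^{-\int c}$ increases up to $z_0$ and then decreases. If $H_1\le H_2$, both differences are nonnegative at $H_1$, hence positive on $(0,H_1)$. This gives $I_1(0)<I_2(0)$, which is false. So $H_1>H_2$.

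Suppose $T_1\le T_2$. Start both arches at time $0$ and extend $z_1$ by zero. Below level $z_0$ the first arch is slower in both directions, so $z_1(t)\le z_2(t)$ whenever $z_2(t)\le z_0$. Hence $z_1/z_2$ has an interior maximum $\lambda>1$, at which $z_1>z_2>z_0$. There

$$0\le\lambda\ddot z_2-\ddot z_1=\psi_1(z_1)-\lambda\psi_2(z_2).$$

So $\psi_1(z_1)/z_1\ge\psi_2(z_2)/z_2>\psi_1(z_2)/z_2$, a contradiction. ∎

### 2.2 Two identities

Fix an arch and use $T=T(z)$ as independent variable, so that $d/dT=-\frac{ab}{a+b}\,d/dz$. Put

$$\theta=\frac T2,\qquad\rho=\log\frac ba,\qquad\kappa=\tanh\frac\rho2,\qquad j=\psi(z)\Bigl(\frac1a-\frac1b\Bigr),\qquad J=\frac{I\,\partial_HT}{\sqrt{\alpha_a\alpha_b}}.$$

Differentiating with (3) gives

$$\rho_T=1-j,\qquad\rho_{TT}=\kappa\psi'(z)-\frac j2\Bigl(\kappa+\frac1\kappa\Bigr)+\frac{j^2}4\Bigl(\kappa+\frac3\kappa\Bigr).\tag{5}$$

By (3) and (4), the logarithmic $T$-derivative of $I/\sqrt{\alpha_a\alpha_b}$ is $1/\sinh\rho+\kappa/2=1/(2\kappa)$. The remaining term of $J_T$ is $-\frac12ab(b-a)(e^{-\theta}a^{-3}+e^\theta b^{-3})$. Hence

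$$J_T=\frac J{2\kappa}+\sinh(\theta-2\rho)-\sinh(\theta-\rho).\tag{6}$$

The force does not appear in (6).

Near the top write $z=H-\zeta^2$, where $\zeta$ is a smooth coordinate along the solution. The ends of the cut arch are $\pm\zeta$, and the $H$-derivative at fixed $z$ becomes $\partial_H+(2\zeta)^{-1}\partial_\zeta$. So $T,\rho,I$ are smooth odd functions of $\zeta$, and $J$ is smooth and even. Since $I=\int\dot z^2dt\sim a^2T/3$, we have $\rho\sim T/3$. Comparing coefficients in (5) and (6) then gives

$$\rho=\frac T3+\frac{\psi'(H)-2/9}{90}\,T^3+O(T^5),\qquad J=\frac{T^2}3+O(T^4).\tag{7}$$

### 2.3 Affine forces

For $K\in\mathbb R$ let $S$ solve $S''+(K-\frac14)S=0$ with $S(0)=0$, $S'(0)=1$. Put

$$P_\pm(T)=\int_0^Te^{\pm(T-t)/2}S(t)\,dt,\qquad\text{so that}\qquad KP_\pm=e^{\pm\theta}-S'\mp S/2.$$

If $K\le\frac14$, then $S$ and $P_\pm$ are positive. If $K=\frac14+\omega^2$ with $\omega>0$, then $KP_+\ge e^\theta-1-\theta>0$. In this case the first zero of $P_-$ has $\pi<\omega T<2\pi$, and it is simple because $P_-'=S<0$ there. Let

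$$\Omega=\{(T,K):T>0,\ P_->0\text{ on }(0,T]\}.$$

For $(T,K)\in\Omega$, the function

$$z(t)=e^{t/2}\bigl[P_-(T)S(t)-S(T)P_-(t)\bigr]$$

is an arch of the force $S(T)+Kz$, with $a=P_-(T)$ and $b=P_+(T)$. Indeed, the equation and the end values follow by substitution. The zeros of $\dot z$ in $(0,T)$ are simple, odd in number and at most two, so there is exactly one.

Any arch of duration $T$ of an affine force with slope $K$ is a multiple of this one. For a fixed affine force, the variational equation gives $dT/da=e^\theta S(T)/b$. Thus for affine forces $\rho$ and $J$ equal

$$\bar\rho(T,K)=\log(P_+/P_-),\qquad\bar J(T,K)=S\sinh\bar\rho.$$

These functions satisfy (5)–(7) with $\psi'=K$. Varying $a$ and using $b\,db=e^Ta\,da$, we also get

$$S\bar\rho_T=2\sinh(\theta-\bar\rho).\tag{8}$$

**Lemma 3.** *On $\Omega$ we have $\bar\rho_K>0$ and $\bar J_K<0$. The map $(T,K)\mapsto(T,\bar\rho)$ is a diffeomorphism of $\Omega$ onto $(0,\infty)^2$.*

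*Proof.* We first show $\bar\rho_T>0$. This holds for small $T$, so consider a first zero. If $K\ge0$, then (5) gives $\bar\rho_{TT}=\kappa K+(1/\kappa-\kappa)/4>0$ there, which is impossible. If $K<0$, then $S>0$. By (8), $\theta-\bar\rho$ reaches zero from above with derivative $\frac12$, which is also impossible.

Equation (5) for $\bar\rho$ is autonomous. So $\bar\rho_T$ solves its linearization, and $\bar\rho_K$ solves the same linear equation with forcing $\kappa$. The Wronskian $W=\bar\rho_T^2(\bar\rho_K/\bar\rho_T)_T$ therefore satisfies $W_T=c(T)W+\kappa\bar\rho_T$ for some function $c$. By (7), $W$ and $\bar\rho_K$ are positive for small $T$. Hence both stay positive.

For small $T$ we have $\bar J_K\sim-2T^4/45<0$. By (6),

$$\partial_T\bar J_K=\frac{\bar J_K}{2\kappa}-\Lambda\bar\rho_K,\qquad\Lambda=\frac S{2\kappa}+2\cosh(\theta-2\bar\rho)-\cosh(\theta-\bar\rho).$$

So $\bar J_K<0$ follows once we show $\Lambda>0$.

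If $S\ge0$, then $j\ge0$, so $\bar\rho_T\le1$. Now (8) gives $S/(2\kappa)\ge\sinh(\theta-\bar\rho)\ge0$. Hence $\Lambda\ge2-e^{\bar\rho-\theta}\ge1$.

If $S<0$, then $\omega T>\pi$, so $|S|<2\theta/\pi$. Also $\bar\rho>\theta$ by (8). Thus

$$\frac{|S|}{2\kappa}<\frac\theta\pi\cdot\frac{1+\cosh\theta}{\sinh\theta}<\cosh\theta<2\cosh(2\bar\rho-\theta)-\cosh(\bar\rho-\theta),$$

and again $\Lambda>0$.

Finally fix $T$. At a finite endpoint of a component of $\{K:(T,K)\in\Omega\}$ we have $P_-\to0$, so $\bar\rho\to\infty$. Since $\bar\rho$ increases, no left endpoint is finite. The set is therefore one interval $(-\infty,K_T)$, and $K_T$ is finite because $\omega T<2\pi$. As $K\to-\infty$, the weight $S(t)$ concentrates at $t=T$, so $\bar\rho\to0$. ∎

Define $\Phi$ on $(0,\infty)^2$ by $\Phi(T,\bar\rho(T,K))=\bar J(T,K)$.

### 2.4 The two-cycle criterion

**Lemma 4.** *If $\psi''>0$, every arch satisfies $J<\Phi(T,\rho)$. If $\psi''<0$, then $J>\Phi(T,\rho)$.*

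*Proof.* Let $\psi''>0$; the concave case is the same with the comparisons reversed. Along the arch define $K(T)$ by $\rho(T)=\bar\rho(T,K(T))$. By (7) and Lemma 3, $K(0+)=\psi'(H)$.

At level $z$, scale and translate the affine arch with parameters $(T,K(T))$ so that it has base $z$ and speeds $a(z),b(z)$. Call its force $\bar\psi$. By Lemma 1, $\psi-\bar\psi$ takes both signs on $(z,H)$. By (5),

$$\bar\rho_KK_T=-(\psi-\bar\psi)(z)\,(1/a-1/b).$$

Suppose $K_T(T_1)\ge0$. Then $\psi-\bar\psi$ is nonpositive at the base and positive somewhere above it. Hence $K(T_1)<\psi'(H)=K(0+)$. So $K$ attains its minimum over $(0,T_1]$ at a point where $K_T=0$ and $K_{TT}\ge0$.

At that point $\psi-\bar\psi$ vanishes at the base. It is convex and somewhere negative, so $\psi'(z)<K$. But then (5) gives $\bar\rho_KK_{TT}=\kappa(\psi'(z)-K)<0$, a contradiction. Thus $K_T<0$ everywhere.

By (6), the difference $V=J-\bar J(T,K(T))$ satisfies

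$$V_T=\frac V{2\kappa}-\bar J_KK_T<\frac V{2\kappa}.$$

As $T\to0$, the integrating factor $\exp(-\int dT/2\kappa)$ is of order $T^{-3}$, while $V=O(T^4)$ by (7). Their product decreases strictly from $0$. So $V<0$, including at $z=0$. ∎

**Theorem 4.** *Let $\psi_\pm$ be forces with $\psi_->0$ and $\psi_-''>0>\psi_+''$. Put $s=a^2/2$ and $d(s)=(b_+^2-b_-^2)/2$, wherever both arches exist. Then $d$ has at most two zeros, counted with multiplicity. If it has two, then $d>0$ beyond the last one.*

*Proof.* Decreasing $a$, or adding a constant $c\ge0$ to $\psi_+$, preserves the existence of the arches. Indeed, the ascending speed is lowered, so it vanishes at some $z_1\le H$. We only need the force to be positive at $z_1$, which is clear for $\psi_-$. If $\psi_++c\le0$ at $z_1$, concavity and positivity at $H$ make it negative on $(0,z_1)$, and then the speed could not vanish. In particular, the domain of $d$ is an interval.

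By (4), $d'=e^{T_+}-e^{T_-}$. At a multiple zero the two arches share $a,b,T$. Since $J=Ie^{-\theta}\,dT/ds$, Lemma 4 gives

$$d=d'=0\ \Longrightarrow\ d''>0.\tag{9}$$

Suppose $d$ is positive somewhere between two zeros $s_1<s_2$. Replace $\psi_+$ by $\psi_++c$, and call the new function $d_c$. It also satisfies (9), and it decreases strictly with $c$ by Lemma 1. As $c\to\infty$, (3) shows that $H_+$ and $I_+$ tend to $0$, so $d_c=I_+-I_-$ becomes negative on $[s_1,s_2]$. For some $c>0$, therefore, $d_c$ has an interior maximum equal to $0$. This contradicts (9).

So $d\le0$ between any two zeros. Together with (9), this proves both assertions. ∎

## 3. Proof of Theorem 2

We use four standard facts about planar fields $X_n\to X$, converging locally in $C^\infty$, with closed orbits $\Gamma_n$ (see [8], [9, Ch. 2]).

- **(P1)** Suppose two nested closed orbits bound an annulus without equilibria, and both attract (or both repel) within it. Then the annulus contains a closed orbit that is not hyperbolic attracting (respectively, not hyperbolic repelling). The outer boundary may also be a saddle loop.
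- **(P2)** If $X$ has finitely many equilibria, a compact Hausdorff limit of the $\Gamma_n$ is an equilibrium, a closed orbit, or a connected union of equilibria and orbits joining them.
- **(P3)** If points of $\Gamma_n$ tend to an equilibrium of $X$ with positive determinant, then $\Gamma_n$ shrinks to it. (For nonzero trace this cannot occur, since the local basin is uniform. For zero trace, nearby orbits return to a transversal ray, which a closed orbit meets only once.)
- **(P4)** A closed orbit of multiplicity $r$ generates at most $r$ closed orbits. A weak focus with nonzero first Lyapunov coefficient, or a saddle loop with nonzero saddle trace, generates at most one. That one is hyperbolic, and the sign of the coefficient or trace gives its stability.

### 3.1 Reduction to arches

With $v=\dot y$, system (2) becomes

$$\dot v=p(y)v-g(y),\qquad p=\tau+q',\qquad g=\delta y+\gamma q-m,\qquad g'=\sigma+\gamma p.$$

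On a closed orbit $\oint pv^2dt=0$. So $\tau>0$, and the orbit crosses $y=y_*$, the zero of $p$. Let $Z(y)=\int_{y_*}^yp$. Since $\frac d{dt}(v-Z)=-g$, integration by parts gives

$$\oint g^2dt=\oint g'v^2dt=\sigma\oint v^2dt.$$

Hence $\sigma>0$. For the rest of this section assume $\tau,\sigma>0$.

Since $g''\ne0$, there are at most two equilibria. By index theory, every closed orbit encloses the unique equilibrium with $g'>0$, and no other.

Put $g_*=g(y_*)=m_H-m$. At $m=m_H$ the equilibrium $y_*$ has determinant $\sigma$ and trace $0$, and its trace has $m$-derivative $p'/\sigma>0$. The first Lyapunov coefficient has the sign of

$$p''g'-p'g''=-\ell\,p'(y_*)/y_*.$$

This proves the statement about the Hopf bifurcation.

The strictly convex function $Z$ has inverse branches $y_-(z)<y_*<y_+(z)$, defined for all $z>0$. On either side of $y_*$, the variable $z=Z(y)$ and the time $\int p\,dt$ (Filippov's transformation) give the arch equation with force

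$$\psi_\pm=\frac gp(y_\pm)=\bigl(g_*+\gamma z+\sigma(y_\pm-y_*)\bigr)\,y_\pm'.\tag{10}$$

Time is reversed on the lower side. Closed orbits correspond to pairs of arches with the same $a$ and $b$, that is, to zeros of $d$. The displacement of the return map has the sign and multiplicity of $d$. The characteristic exponent of a closed orbit is $\oint p\,dt=T_+-T_-$.

### 3.2 Convexity

**Lemma 5.** *If $\delta\le0\le\ell$ and $g_*\le0$, then $\psi_-''>0>\psi_+''$.* (Here $\delta=0$ is allowed.)

*Proof.* Differentiating twice with $d/dz=p^{-1}d/dy$ gives

$$p^5\psi_\pm''=p^2g''-3pp'g'+(3p'^2-pp'')g.$$

Put $\xi=(y_*/y)^{k+1}-1>-1$ and $w=3(k+1)+(2k+1)\xi>0$. Then

$$p=-\tau\xi,\qquad y\xi'=-(k+1)(1+\xi),\qquad yp''=-(k+2)p',\qquad g'=\sigma-\gamma\tau\xi.$$

Substitution gives

$$p^5\psi_\pm''=\frac{\tau p'w}y\,R,\qquad R=g+\frac{y\xi(3\sigma-2\gamma\tau\xi)}w.$$

Differentiating $R$, we find

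$$\begin{aligned}w^2R'&=\xi\bigl[\ell\bigl(3(k+1)+2(2k+1)\xi\bigr)-(2k+1)\gamma\tau\xi^2\bigr]\\&=\xi\bigl[\ell\bigl(k+2+(2k+1)(1+\xi)^2\bigr)-(k+2)(2k+1)\delta\xi^2\bigr].\end{aligned}$$

Since $\ell-(k+1)\delta=\sigma>0$, the numbers $\ell$ and $\delta$ are not both zero. So the last bracket is positive for $\xi\neq0$. Hence $R<R(y_*)=g_*\le0$ for $y\ne y_*$. ∎

By (10), $\psi_+-\psi_-=(y_+'-y_-')E$, where the first factor is positive and

$$E=g_*+\gamma z+\sigma M,\qquad M=\frac{(y_+-y_*)y_+'-(y_--y_*)y_-'}{y_+'-y_-'}.$$

The function $M$ depends only on $k,\beta,\tau$. There is a convergent expansion $y_\pm=y_*\pm c_1\sqrt z+c_2z+\cdots$, with $c_2=-p''(y_*)/(3p'(y_*)^2)$. It shows that $M$ is analytic at $0$, with

$$M(0)=0,\qquad M'(0)=3c_2=\frac{k+2}{(k+1)\tau}.$$

As $z\to\infty$, we have $y_+'\to1/\tau$, $y_-'\to0$ and $M/z\to1/\tau$.

**Lemma 6.** *For $z>0$ we have $M''<0$ and $M'>1/\tau$.*

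*Proof.* Apply Lemma 5 with the auxiliary values $\sigma=1$, $\gamma=-c$, $g_*=-c_0$. It says that

$$\Theta=(y_+'-y_-')(M-cz-c_0)$$

satisfies $\Theta''<0$ whenever $1/\tau\le c\le M'(0)$ and $c_0\ge0$.

For $c=M'(0)$ and $c_0=0$ we have $\Theta=O(z^{3/2})$, hence $\Theta<0$. By analyticity, $M''<0$ for small $z>0$.

Suppose $z_1$ is the first point at which $M''=0$ or $M'=1/\tau$. The tangent $cz+c_0$ to $M$ at $z_1$ is admissible, and the corresponding $\Theta$ has a double zero at $z_1$. Thus $M''(z_1)<0$, and so $c=1/\tau$. Then $\Theta=o(z)$ at infinity. This is impossible for a strictly concave function with an interior maximum. ∎

Consequently $E$ is strictly concave, and

$$E(0)=g_*,\qquad\frac\delta\tau<E'<\frac\ell{(k+1)\tau},\qquad\frac{E(z)}z\to\frac\delta\tau.$$

### 3.3 The upper bounds

If $E$ does not change sign, Lemma 1 excludes closed orbits. This covers the case $\delta>0$, $g_*\ge0$, and the case $\ell\le0$, $g_*\le0$.

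If $\delta>0$ and $g_*<0$, then $E$ changes sign once, from negative to positive. Also

$$\frac{\psi_-}z=\Bigl(\frac{|g_*|}z-\gamma+\sigma\,\frac{y_*-y_-}z\Bigr)|y_-'|.$$

Both factors decrease, because $y_*-y_-$ is concave. Both are positive at the top of an arch, hence below it. Lemma 2 gives $T_->T_+$, so every closed orbit is hyperbolic and attracting.

If $\delta<0$ and $g_*\ge0$, then $E$ changes sign at most once, from positive to negative. In the same way,

$$\frac{\psi_+}z=\Bigl(\frac{g_*}z+\gamma+\sigma\,\frac{y_+-y_*}z\Bigr)y_+'$$

decreases below the top. Lemma 2 shows that every closed orbit is hyperbolic and repelling. In both cases (P1) gives uniqueness.

Finally let $\delta<0<\ell$ and $g_*<0$. Then $\gamma<0$, so $\psi_->0$ by (10). Lemma 5 and Theorem 4 give at most two closed orbits, counted with multiplicity. If there are two, the outermost repels on its outer side.

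### 3.4 Limits of closed orbits, and sharpness

**Lemma 7.** *For (2), a limit as in (P2) is the weak focus at $m=m_H$, a closed orbit, or a saddle loop. There is at most one loop. It surrounds all closed orbits, and its saddle trace has the sign of $-\delta$.*

*Proof.* If the limit is a point, it has zero trace by Bendixson's criterion, so it is the weak focus. A limit of the third type in (P2) avoids the equilibrium with $g'>0$, by (P3). It therefore consists of one equilibrium and orbits homoclinic to it.

Along such an orbit $\int g\,dt=0$, so $g$ changes sign. The case $\delta>0>\gamma$ has $g'>0$ everywhere, and $\delta<0<\gamma$ contradicts $\sigma>0$. So $\gamma\delta>0$, the function $g$ has two simple zeros, and the equilibrium is a hyperbolic saddle. Its trace $(g'-\sigma)/\gamma$ has the sign of $-\delta$.

Along an orbit, maxima of $y$ require $g>0$ and minima require $g<0$. Hence a homoclinic orbit stays on the side of the saddle that contains the other equilibrium. Only one unstable separatrix starts on that side, so the loop is unique. It encloses the other equilibrium, and hence every closed orbit. ∎

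Now let $\delta<0<\ell$ and $m\ge m_H$. At the top of a closed orbit $g>0$, so $m<0$ and $y<m_H/\delta$. The variable $u=x-(\tau-\gamma)y$ satisfies

$$\dot u=m+\gamma u-Dy,\qquad D=\sigma+\gamma^2,$$

so its extreme values are bounded. At the lowest point $q=-x$ is then bounded too. Thus all these closed orbits lie in one compact subset of $y>0$.

Let $m_F$ be the supremum of the values of $m$ with a hyperbolic attracting cycle. The Hopf bifurcation gives $m_F>m_H$. By Lemma 7 and (P4), a sequence of such cycles converges to a closed orbit at $m_F$. This orbit cannot be hyperbolic, so it is a double zero of $d$ with $d''>0$.

Decreasing $m$ raises $\psi_+$ and lowers $\psi_-$, so it lowers $d$ by Lemma 1. Two zeros appear, and they are simple by the upper bound. Theorem 2 is proved. ∎

## 4. Proof of Theorem 1

Divide (1) by $\phi$, and put $u=x-(\tau-\gamma)y$ and $Q(y)=1/\phi(y/\epsilon)-1$. Then

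$$\dot u=A,\qquad\dot y=B+Q(y),$$

$$A=\mu+\gamma u-Dy+O(2),\qquad B=u+(\tau-\gamma)y+O(2).$$

The functions $A,B$ do not depend on $\epsilon$, and $Q$ is positive and decreasing. The divergence is $\operatorname{div}=\tau+o(1)+Q'$. We take $U$ to be a box in $(u,y)$, and write the curve $A=0$ as $u=u_0(y)$.

Since $B_u>0$, the pair $(y,\dot y)$ gives coordinates in which the system is a second-order equation. A closed orbit therefore has one ascending and one descending half.

Call a sequence of closed orbits *shrinking* if the orbits tend to the origin while $\epsilon,\mu\to0$. We omit the index, pass to subsequences freely, and write $c,C$ for positive constants. An estimate proved in this way holds with fixed constants for all sufficiently small orbits and parameters, since otherwise the counterexamples would form a shrinking sequence.

### 4.1 Estimates at every scale

At the lowest point of a shrinking orbit, $Q=-B\to0$. So $y/\epsilon\to\infty$ uniformly on and inside the orbit. Wherever $y/\epsilon\to\infty$,

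$$Q^{(i)}(y)=(1+o(1))\,\eta^{1-i}q^{(i)}(y/\eta),\qquad i=0,1,2.\tag{11}$$

Bendixson's criterion now gives $\tau>0$ and $h\ge c\eta$.

Let $r=\max(h,|\mu|,\max|u|)$. At the top $B=-Q(h)=O(h)$, so $u=O(h)+o(r)$ there. At both extrema of $u$ we have $\mu+\gamma u=O(h)+o(r)$. Together these give $r=O(h)+o(r)$. Hence on the orbit

$$|u|,\ |\mu|,\ Q\le Ch.\tag{12}$$

Next let $\|\cdot\|$ be the $L^2$ norm over a period. Green's formula, applied to $\|\dot u\|^2=\oint A\,du$ and $\|\dot y\|^2=\oint B\,dy$, gives

$$\|\dot u\|^2=(D+o(1))\|\dot y\|^2.$$

On the other hand,

$$\|\dot y\|^2=\oint\bigl(B(u,y)-B(u_0(y),y)\bigr)dy\le\bigl(|\gamma|^{-1}+o(1)\bigr)\|\dot u\|\,\|\dot y\|.$$

So $D\ge\gamma^2$, that is, $\sigma\ge0$. This proves the first row of the table. From now on $\tau,\sigma>0$.

Equilibria in $U$ are zeros of $G(y)=B(u_0(y),y)+Q(y)$. They lie in the interval where $Q$ is small, and their determinant is $A_uG'$. On that interval $G'=\delta/\gamma+o(1)+Q'$. By (11), any zero of $G'$ has $y\asymp\eta$, and there $G''\asymp1/\eta>0$. So $G$ has at most two zeros, counted with multiplicity. By index theory, all closed orbits in $U$ are nested, with no equilibrium between them.

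Call a shrinking sequence *inner* if $L=h/\eta$ stays bounded, and *outer* if $L\to\infty$.

### 4.2 Outer sequences

**Step 1: $\max Q\ge ch$ on the orbit.** Suppose not, and scale by $h$. The orbit is then a bounded solution of an affine system with forcing $o(1)$. The matrix of that system has trace $\tau$ and determinant $\delta$, so it is hyperbolic. The orbit therefore lies within $o(1)$ of one point. Thus $y\sim h$ and $\operatorname{div}\to\tau$ throughout its interior, contradicting Bendixson's criterion.

**Step 2: $\delta>0$.** Suppose $\delta<0$, so that $\gamma<0$. At the top, $u=-(\tau-\gamma)h+o(h)$ and $\ddot y=B_uA\le0$. This gives $\mu\le(\delta+o(1))h$. At the maximum of $u$,

$$|\gamma|u=\mu-Dy+o(h)\le(\delta+o(1))h.$$

So $u\le-ch$ on the whole orbit. For a small fixed $c'>0$, it follows that $\dot y<0$ at every point of the orbit with $y=c'h$. A closed orbit cannot cross a line only downwards, so $y>c'h$ throughout. This contradicts Step 1.

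**Step 3: strong contraction.** Let $t_0$ be the time of the lowest point. Then $B(t_0)\le-ch$, and $|\dot B|\le Ch$ by (12). So $B\le-ch/2$ on an interval $[t_0,t_0+c_1]$ of fixed length. On this interval $Q\ge ch/2$, because $Q<ch/2$ would force $\dot y<0$ and hence $\dot Q>0$. Since $Q(h)=o(h)$, the interval lies in the ascending half. By (11), $-Q'\asymp(Q/\eta)^{1+1/k}$. Therefore

$$\int_{t_0}^{t_0+c_1}\operatorname{div}\,dt\le-cL^{1+1/k}.\tag{13}$$

**Step 4: limited expansion.** The function $g'=\delta+\gamma q'$ is monotone, with value $\sigma$ at $y_*$ and limit $\delta$ at infinity. Fix $y_0<y_*$ with $g'\ge c$ on $[y_0,\infty)$. The divergence is negative for $y\le y_0\eta$, and it is bounded above everywhere.

We claim that the speed is at least $c\eta$ on the part of the orbit with $y\ge y_0\eta$. Otherwise, magnify by $1/\eta$ around points where the speed is $o(\eta)$. The magnified fields converge locally to a field with an equilibrium of determinant $g'(\bar y)>0$, for some $\bar y\in[y_0,\infty]$. By (P3) the orbit has diameter $o(\eta)$, contradicting Step 1.

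On $y\ge y_0\eta$ the velocity $(\dot u,\dot y)$ solves the variational equation, whose coefficients are bounded. In particular $\ddot y=B_u\dot u+O(1)\dot y$, with $B_u\to1$. It follows that over any unit time interval spent there, $\int|\dot y|\,dt$ is at least a fixed multiple of the initial speed. If not, normalize that speed to $1$. An Arzelà–Ascoli limit would have $\dot y\equiv0$ and hence $\dot u\equiv0$, which is absurd.

So each such unit interval contributes at least $c\eta$ to the variation of $y$. Since $y$ is monotone on each half of the orbit,

$$\text{the time spent in }\{y_0\eta\le y\le K\eta\}\text{ is at most }CK\quad\text{for all }K\ge2y_*.\tag{14}$$

With $K=L$, the positive part of the divergence contributes at most $CL$. By (13),

$$\int\operatorname{div}\,dt\le CL-cL^{1+1/k}\longrightarrow-\infty\tag{15}$$

over any arc of the orbit that contains $[t_0,t_0+c_1]$. Thus outer orbits occur only for $\delta>0$, and they are hyperbolic and attracting.

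### 4.3 Inner sequences and the count

By (11) and (12), $m=\mu/\eta$ is bounded, and the orbits scaled by $\eta$ stay in a compact subset of $y>0$. So they converge to one of the sets in Lemma 7.

If $\delta>0$, then $\ell>0$. Theorem 2, Lemma 7 and (P4) show that inner orbits are hyperbolic and attracting. If $\delta,\ell<0$, they show that inner orbits are hyperbolic and repelling. In either case all closed orbits in a small $U$ are hyperbolic with the same stability. By (P1) there is at most one.

Let $\delta<0<\ell$, and suppose that a sequence of systems has three shrinking closed orbits. All three are inner. By (P4), their number is at most the total weight of the possible limits in (2). Here a closed orbit counts with its multiplicity, and the weak focus and the loop count once each. The loop, if present, repels on its inner side.

- If $m\le m_H$, there is at most one closed orbit, and it is hyperbolic and repelling. By (P1) it cannot coexist with the loop. Including the weak focus, the weight is at most 2.
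- If $m>m_H$, there is no weak focus. If the closed orbits have total multiplicity 2, the outermost repels on its outer side, and (P1) excludes the loop. Again the weight is at most 2.

This contradiction proves the last upper bound.

Finally, Theorem 2 provides one hyperbolic cycle of (2) in the second and third rows of the table, near the Hopf point. It provides two in the last row. These persist in (1) with $\mu=m\eta$ and shrink to the origin. So all the bounds are attained. ∎

## 5. Proof of Theorem 3

By Theorem 1, closed orbits in $U$ are unique and hyperbolic, so they depend smoothly on $\mu$.

**A formula for $dh/d\mu$.** In the coordinates $(y,v)$ with $v=\dot y$, we have

$$\dot v=\mathcal F=B_uA+(B_y+Q')v.$$

At fixed $(y,v)$ we have $u_\mu=-B_\mu/B_u=o(1)$, so $\mathcal F_\mu=1+o(1)$. Also $\mathcal F_v=\operatorname{div}+\frac d{dt}\log B_u$.

Let $0$ and $\Pi$ be consecutive times at the top, and put $W(t)=\exp\int_t^\Pi\operatorname{div}$. The quantity $\chi=v\,\partial_\mu v-\dot v\,\partial_\mu y$ satisfies $\dot\chi=\mathcal F_v\chi+v\mathcal F_\mu$. At both ends it equals $|\ddot y(0)|\,dh/d\mu$. Hence

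$$\bigl(1-W(0)\bigr)\,|\ddot y(0)|\,\frac{dh}{d\mu}=\int_0^\Pi(1+o(1))\,W\dot y\,dt,\qquad W(0)<1,\tag{16}$$

where $o(1)$ is uniformly small when $U$ and $\mu_0$ are small.

**Monotonicity.** We check that $dh/d\mu>0$ along every shrinking sequence. There is no saddle loop, because $g'>0$, so three cases remain.

1. The sequence is outer. By (15), $W\to0$ on the descending half. On the ascending half $W\ge1$ above $y=2y_*\eta$. So the integral in (16) is at least $h/2$.
2. The scaled orbits tend to a cycle of (2). At each level $y$, the ratio of $W$ on the descent to $W$ on the ascent is $\exp\int p\,dt$, taken over the arc below that level. This integral is negative, because $p$ is increasing and $\oint p\,dt<0$. So the limit of the scaled integral in (16) is positive.
3. The scaled orbits tend to the weak focus. Let $r$ be their height above the equilibrium. The nondegenerate Hopf theorem gives $dm/dr=(c+o(1))r>0$. Hence $d(h/\eta)/dr=1+O(r)>0$.

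**Proof of (a).** By (12), we can choose $h_0$ so that orbits with $h\le h_0$ lie in a compact subset of $U$ and have $|\mu|\le\mu_0/2$. Since $G'<0$ and $A_u<0$, there is at most one equilibrium in $U$, and its determinant is positive. If its trace vanishes, then $y/\eta\to y_*$ and $\mu/\eta\to m_H$. By the implicit function theorem, this happens at exactly one value $\mu_H(\epsilon)$.

Fix a small $\epsilon$. The set of $\mu$ with a closed orbit of height less than $h_0$ is open, and it is nonempty by the Hopf theorem. By (P2) and (P3), at an endpoint of a component the orbits either tend to a closed orbit of height $h_0$, or shrink to the equilibrium at $\mu=\mu_H$.

Since $h$ increases, every left endpoint is $\mu_H$. So there is only one component, and at its right endpoint the height is $h_0$.

**Proof of (b).** For small $s$, the cycles $\Gamma(s,\epsilon)$ lie in $U$ and have $h<h_0$. So they belong to the family. They have $\mu=O(\eta)$ and $L\to\infty$, so the uniform forms of (14) and (15) apply. In (16), therefore, $W(0)\to0$ and the descending half contributes $o(1)$. Also $|\ddot y(0)|\asymp1$, because the top of $\Gamma(s)$ is not an equilibrium.

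For small $s$, the point $(-s,0)$ is not on the strong unstable manifold of the node. So $w=x/y$ tends to $\lambda_-$ backwards along $\Gamma(s)$. For bounded $w$ and $y\ge\eta$,

$$\dot w=(w-\lambda_-)(\lambda_+-w)+O(y+\eta/y),$$

$$\dot y/y=w+O(y+\eta/y),\qquad\operatorname{div}=\tau+O(y+\eta/y).$$

Fix $y_1$ small and $K$ large, and follow the ascending half backwards from $y=y_1$ to $y=K\eta$. The value $w=\lambda_-$ attracts in backward time, so $w$ stays close to it and $y$ decays exponentially. Hence $\int(y+\eta/y)\,dt=O(1)$. The equation for $w$ then gives $\int|w-\lambda_-|\,dt=O(1)$. The passage from $y_1$ to the top takes bounded time. Therefore

$$W\asymp y^{-\tau/\lambda_-}\qquad\text{on the ascending half, for }K\eta\le y\le h.$$

This part contributes an amount of order $\eta^{1-\tau/\lambda_-}=\eta^{-\lambda_+/\lambda_-}$ to (16).

Below $y=K\eta$, estimate (14) and the sign of the divergence below $y_0\eta$ give $W\le C\eta^{-\tau/\lambda_-}$. So the rest of the ascending half contributes a nonnegative amount of at most the same order. Hence $dh/d\mu\asymp\eta^{-\lambda_+/\lambda_-}$. ∎
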